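# Biased Maker-Breaker is classified for every bias and every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $(p:q)$ Maker-Breaker game, Maker picks $p$ vertices of a hypergraph in each round and Breaker picks $q$. Maker wins if she obtains a whole edge. For $p=q=1$, the winner can be found in polynomial time when edges have size at most 3 [GGS22], and the problem is PSPACE-complete from size 4 onwards [Gal25]. We locate the boundary of tractability for every bias. On hypergraphs of rank $k$, the game is solvable in polynomial time if $p>q$, if $k\le p+1$, or if $(p,q,k)=(1,1,3)$. It is PSPACE-complete for all other triples, except possibly $(2,2,4)$, for which we prove coNP-hardness. For $p>q$, the algorithm runs in linear time at every fixed rank, and a winning Maker needs only a bounded number of rounds. Thus, unless $\mathsf P=\mathsf{NP}$, the unbiased game of rank 3 is the only tractable game with $p\le q$ that cannot be decided by looking two rounds ahead.

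## 1 Introduction

**Biased Maker-Breaker games.** Fix a hypergraph $H$ and positive integers $p,q$. In each round of the *$(p:q)$ game* on $H$, Maker picks $p$ previously unpicked vertices, and then Breaker picks $q$. Maker wins if she eventually owns an edge, and Breaker wins otherwise. The bias was introduced by Chvátal and Erdős [CE78] to rebalance games that one player wins too easily. It has since become a central parameter of the theory [Bec08, HKSS14].

**Our problem.** A hypergraph has *rank* $k$ if no edge has more than $k$ vertices. For fixed $p,q,k$, the problem $\mathrm{MB}(p,q,k)$ asks whether Maker wins the $(p:q)$ game on a given hypergraph of rank $k$. Galliot, Gravier and Sivignon [GGS22] solved $\mathrm{MB}(1,1,3)$ through a structural characterization of the outcome. They end their paper by asking whether biased games of rank 3 have a similar description. We address the general question behind theirs: for which triples $(p,q,k)$ can the game be solved efficiently?

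**Previous work.** Schaefer [Sch78] proved that the unbiased game is PSPACE-complete at rank 11. The rank was lowered to 6 by Rahman and Watson [RW23], to 5 by Koepke [Koe25], and to 4 in a preprint of Galliot [Gal25]. On the algorithmic side, Kutz [Kut05] solved *linear* hypergraphs of rank 3, in which distinct edges share at most one vertex. The linearity assumption was removed in [GGS22]. All these results concern $p=q=1$, and we know of no published classification for another bias.

We borrow three ideas. The first is the box game of [CE78]. The second is the replacement of large sunflowers by their centers until a fixed point is reached, which Gledel, Oijid, Tavenas and Thomassé [GOTT25] used for Waiter-Client games. The third is the design of hardness proofs around a prescribed line of play from which Maker cannot profitably deviate, as in [RW23, Koe25, Gal25].

**Our approach and results.** The classification is as follows. Its first row is the known unbiased case.

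| Bias | Polynomial time | Hard |
|---|---|---|
| $p=q=1$ | $k\le 3$ | $k\ge 4$ |
| $p>q$ | every $k$ | never |
| $p\le q$ and $q\ge 2$ | $k\le p+1$ | $k\ge p+2$ |

Here "hard" means PSPACE-complete, except for $(2,2,4)$, where it means coNP-hard. In particular, the question from [GGS22] has a negative answer: for $(1:q)$ games with $q\geq 2$, there is no efficiently verifiable characterization at rank 3 unless $\mathsf{NP}=\mathsf{PSPACE}$.

The main difficulty is to reach rank $p+2$. Breaker must destroy an edge of that size as soon as Maker owns two of its vertices. An edge can therefore remember only one of Maker's earlier picks, and she may take that vertex out of order. When $q=p$, she may do so in $p$ places at once, leaving Breaker a single pick for each. We build a board on which any such shortcut eventually gives Breaker a spare pick, and one spare pick suffices for him to win.

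Section 2 collects the basic notions. Section 3 describes the boards and states the main results. Section 4 contains the two technical ingredients: a kernel for $p>q$ and a defensive strategy on the boards. Section 5 proves the main results, and Section 6 lists open questions.

## 2 Definitions and basics

### 2.1 The biased game

Hypergraphs are finite and Maker plays first. Owning extra vertices never harms a player, so allowing either player to pick fewer vertices does not change the outcome. We use this freely. When a strategy tells a player to pick a vertex that this player already owns, the instruction is skipped. The game lasts at most $|V(H)|$ rounds, so $\mathrm{MB}(p,q,k)$ is in PSPACE.

**Definition 2.1.** A vertex is *free* if nobody owns it. An edge is *live* if Breaker owns none of its vertices, and *dead* otherwise. The *remainder* of a live edge is its set of free vertices. A *threat* is a live edge whose remainder has size at most $p$.

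Breaker must kill all threats immediately. If Maker creates $q$ threats with pairwise disjoint remainders, he must pick exactly one vertex in each remainder. If she creates $q+1$, she wins. Conversely, he wins if there is never a threat when Maker is about to play.

The size of the edges may be taken to be exactly $k$.

**Proposition 2.2.** *$\mathrm{MB}(p,q,k)$ reduces in polynomial time to its restriction to $k$-uniform hypergraphs.*

*Proof.* Let $H$ have $n$ vertices. Add a set $W$ of $q(n+k)+k$ new vertices. Replace each edge $e$ by all sets $e\cup S$ with $S\subseteq W$ and $|S|=k-|e|$. Every new edge contains an old one, so a Breaker win is preserved. If Maker wins on $H$, she completes an old edge within $n$ rounds. She then collects $k$ vertices of $W$ within $k$ further rounds. ∎

### 2.2 Known results

**Theorem 2.3.**

1. *$\mathrm{MB}(1,1,3)$ is in $\mathsf P$* [GGS22].
2. *The unbiased game is PSPACE-complete* [Sch78], *even at rank 4* [Gal25].
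3. *Deciding the truth of a quantified Boolean formula with a CNF matrix is PSPACE-complete* [SM73].
4. *Satisfiability is NP-complete when every clause has two or three literals, on distinct variables, and every literal occurs at most twice* [Tov84].

Item 4 is usually stated with at most three occurrences of each variable. The form above follows by eliminating pure literals. We use the rank-4 statement of item 2 only for the first row of the classification.

## 3 Stations

In Sections 3.1–3.3, assume that $2\le p\le q$ and $q\ge3$. Fix a formula
$$\Phi=Q_1x_1\cdots Q_nx_n\ \psi,$$
where $\psi$ is a CNF with nonempty clauses. We construct a hypergraph $H_\Phi$ of rank $p+2$.

### 3.1 Stations and openings

**Definition 3.1.** A *station* $X$ consists of:

- a *core* $C(X)$ of $p$ vertices, two of which are distinguished as its *head* $h(X)$ and its *mate* $m(X)$;
- some *auxiliary vertices*;
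- some edges, each containing $Z(X)=C(X)\setminus\{h(X)\}$.

The core and auxiliary vertices are the *own vertices* of $X$. Different stations have disjoint sets of own vertices, but an edge of $X$ may also contain vertices that are not its own.

A station is *live* if one of its edges is live. Maker *opens* $X$ if $X$ is live and the set she picks in her turn is $C(X)$.

When listing the edges of a station, we write $C$ and $Z$ for its sets $C(X)$ and $Z(X)$. The letter $y$ stands for a new auxiliary vertex in every edge in which it appears.

### 3.2 Encoding the formula: side stations and tasks

Each literal $\ell$ has a *side station* $Y_\ell$ and a vertex $w_\ell$. The edges of $Y_\ell$ are $q-1$ edges $C\cup\{y\}$ and one edge $C\cup\{y,w_\ell\}$.

If $x$ is existential, then $w_x=w_{\neg x}$, and this vertex is not an own vertex of any station. If $x$ is universal, then $w_x$ and $w_{\neg x}$ are distinct auxiliary vertices of a station defined next.

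Some stations, called *gates*, perform one *task* each. The task determines the gate's *task edges*.

- $\mathrm{Choice}(x)$, for a universal variable $x$, has the single task edge $C\cup\{w_x,w_{\neg x}\}$. Both $w_x$ and $w_{\neg x}$ are auxiliary vertices of this gate.
- $\mathrm{Test}(S)$, for a set $S$ of vertices, has the task edges $C\cup\{z,v\}$ for $v\in S$. Here $z$ is one auxiliary vertex shared by these edges.

The tasks are ordered as follows. For $i=1,\dots,n$, we list $\mathrm{Choice}(x_i)$ if $x_i$ is universal, followed in either case by
$$\mathrm{Test}(\{h(Y_{x_i})\}),\quad \mathrm{Test}(\{m(Y_{x_i})\}),\quad \mathrm{Test}(\{h(Y_{\neg x_i})\}),\quad \mathrm{Test}(\{m(Y_{\neg x_i})\}).$$
Finally, for every clause $K$ of $\psi$, we list $\mathrm{Test}(\{h(Y_\ell):\ell\in K\})$. Let $G_1,\dots,G_t$ be the corresponding gates.

### 3.3 Enforcing the order: the two boards

The gates are placed on a *line* of stations, running from an initial station $R_0$ to a *terminal* $T$.

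- If $q>p$, the line is $R_0,G_1,\dots,G_t,T$. We call this the *first board*.
- If $q=p$, the line is $R_0,G_1,R_1,\dots,G_t,R_t,T$. We call this the *second board*, and we call $R_1,\dots,R_t$ *relays*.

On the second board, each gate has three further auxiliary vertices $u,a,b$. For a station on the line, $h^-$ and $m^-$ denote the head and mate of its predecessor. For a relay, $a^-$ and $b^-$ denote the vertices $a$ and $b$ of its predecessor.

| Station | First board ($q>p\ge2$) | Second board ($q=p\ge3$) |
|---|---|---|
| $R_0$ | $q$ edges $C\cup\{y\}$ | $q$ edges $C\cup\{y\}$ |
| Gate | task edges; $q-1$ edges $C\cup\{h^-,y\}$ | task edges; $q-2$ edges $C\cup\{h^-,y\}$; the edges $Z\cup\{h^-,u,a\}$ and $Z\cup\{m^-,u,b\}$ |
| Relay | none | $q-1$ edges $C\cup\{h^-,y\}$; the *check edge* $Z\cup\{m^-,a^-,b^-\}$ |
| $T$ | $q+1$ edges $C\cup\{h^-,y\}$ | $q$ edges $C\cup\{h^-,y\}$; one edge $C\cup\{m^-,y\}$ |

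The hypergraph $H_\Phi$ is the union of the line and the side stations. It is constructed in polynomial time, and all its edges have size $p+1$ or $p+2$.

The terminal is the only station that can overwhelm Breaker, and he can destroy it with one pick in $Z(T)$. Maker must therefore keep all of his picks occupied in every round.

### 3.4 Statement of the main results

**Theorem 3.2 (Classification).** *Let $p,q,k$ be positive integers.*

1. *If $p>q$, or $k\le p+1$, or $(p,q,k)=(1,1,3)$, then $\mathrm{MB}(p,q,k)$ is in $\mathsf P$.*
2. *$\mathrm{MB}(2,2,4)$ is coNP-hard.*
3. *In every other case, $\mathrm{MB}(p,q,k)$ is PSPACE-complete.*

*The same statements hold for $k$-uniform hypergraphs.*

This follows from Theorem 2.3 and the next four results.

**Theorem 3.3.** *There is a computable function $f$ such that, for $p>q$, the problem $\mathrm{MB}(p,q,k)$ is solvable in time $f(p,q,k)\cdot O(|V(H)|+|E(H)|)$. Moreover, if Maker wins, she can do so within $f(p,q,k)$ rounds. If $k\le p+1$, then for any $q$, a winning Maker can win within two rounds.*

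**Theorem 3.4.** *If $2\le p\le q$ and $q\ge3$, then $\mathrm{MB}(p,q,p+2)$ is PSPACE-complete.*

**Theorem 3.5.** *If $q\ge2$, then $\mathrm{MB}(1,q,3)$ is PSPACE-complete, even on linear hypergraphs.*

**Theorem 3.6.** *$\mathrm{MB}(2,2,5)$ is PSPACE-complete, and $\mathrm{MB}(2,2,4)$ is coNP-hard.*

## 4 Structural preliminaries

### 4.1 Boxes and kernels

In this subsection, $p>q$ and $M=(p+q)^k$. The first lemma is a crude form of the box game [CE78].

**Lemma 4.1.** *Suppose Maker is about to play, and there are $M$ live edges with pairwise disjoint remainders of size at most $k$. Then she wins within $M$ rounds.*

*Proof.* Suppose there are $(p+q)^s$ such edges whose remainders have size at most $s$, with $s\geq1$. We may assume that no remainder is empty. Maker plays a stage of $r=(p+q)^{s-1}$ rounds. In each round, she picks one vertex from each of $p$ remainders that neither player has touched during this stage. This is possible because a round touches at most $p+q$ of them.

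At the end of the stage, at least $(p-q)r\ge r$ of the edges she touched are live. Their remainders have size at most $s-1$. She repeats this for $s=k,\dots,1$, using at most $M$ rounds. ∎

**Lemma 4.2.** *Given $H$ of rank $k$, one can compute in linear time a family $\mathcal K$ of sets of size at most $k$ with the following properties.*

1. *Every edge of $H$ contains a member of $\mathcal K$.*
2. *Every $D\in\mathcal K$ is an edge, or is contained in $qk|\mathcal K|+M$ edges that are pairwise disjoint outside $D$.*

*Both $|\mathcal K|$ and the constant in the running time are bounded by a computable function of $p,q,k$.*

*Proof.* Start with $\mathcal K=\{\varnothing\}$, which satisfies property 1. For each $D\in\mathcal K$ that is not an edge, greedily collect edges containing $D$ that are pairwise disjoint outside $D$. If every such search reaches $qk|\mathcal K|+M$ edges, stop.

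Otherwise, choose a set $D$ whose search ends earlier. Let $U$ be the union of the collected edges with $D$ removed. By maximality, every edge containing $D$ meets $U$. Replace $D$ by the sets $D\cup\{v\}$ for $v\in U$. Property 1 is preserved, and the new sets have size at most $k$.

Let the *type* of $\mathcal K$ be $(n_0,\dots,n_k)$, where $n_i$ counts its members of size $i$. A step replaces one member by at most $k(qk|\mathcal K|+M)$ larger sets. So the type decreases lexicographically, and its successor belongs to a finite set computable from the current type and $p,q,k$.

The tree of all such sequences of types is finitely branching and has no infinite branch. By König's lemma it is finite, and it can be computed from $p,q,k$. This bounds both the number of steps and $|\mathcal K|$. Each step needs one scan of $H$ per member of $\mathcal K$. ∎

### 4.2 Breaker's strategy on the two boards

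We return to $H_\Phi$. Fix a strategy $\sigma$ for the universal player of $\Phi$. At any time, regard an existential variable $x$ as true exactly when Maker owns $h(Y_x)$. Breaker assigns values to universal variables as described below. Those not yet assigned are regarded as false.

Breaker maintains the following invariant after each of his turns.

> **(I)** Maker owns no own vertex of a live station. On the second board, no live edge contains a vertex $a$ or $b$ that she owns.

Under (I), every live edge has at least $p+1$ free vertices. These are a core and an auxiliary vertex, or one of the sets $Z\cup\{u,a\}$, $Z\cup\{u,b\}$, $Z\cup\{a^-,b^-\}$. Hence there is no threat.

**Task answers.** Suppose a gate with a live task edge is opened. Its *task answer* is the following single pick, which kills all its task edges.

- For $\mathrm{Choice}(x_i)$, Breaker assigns $x_i$ by applying $\sigma$ to the current values of $x_1,\dots,x_{i-1}$. He picks $w_\ell$, where $\ell$ is the resulting false literal of $x_i$.
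- For $\mathrm{Test}(\{v\})$ with $v$ free, he picks $v$.
- For any other test, he picks $z$.

If no task edge is live, the task answer is empty.

**Answers to openings.** Suppose Maker opens $X$.

- **(O1)** If $X$ is $R_0$ or a side station, Breaker picks the vertex $y$ of each live edge. There is one exception: in a live edge $C\cup\{y,w_\ell\}$ with $w_\ell$ free, he picks $w_\ell$ instead.
- **(O2)** Suppose $X$ has a predecessor and Maker does not own $h^-$. Breaker picks $h^-$.
  - If $X$ is a gate, he adds the task answer, and on the second board also $b$.
  - If $X$ is a relay with a live check edge, he adds $a^-$.
  - If $X=T$ on the second board, he adds the vertex $y$ of $C\cup\{m^-,y\}$.
- **(O3)** Suppose Maker owns $h^-$. Breaker picks the vertex $y$ of every live edge of $X$ that has one.
  - If $X$ is a gate, he adds the task answer. On the second board, he also picks $a$ if he owns $m^-$, and $u$ otherwise.
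  - If $X$ is a relay with a live check edge, he adds $a^-$.

By (I), none of these vertices belongs to Maker. Each answer kills $X$ and so restores (I). It uses at most $q$ picks, with one exception: Maker opens $T$ while owning $h^-$, and all $q+1$ edges of $T$ are live. Call this a *fatal opening*.

Note that (O2) uses at most two picks, and hence fewer than $q$, unless $X$ is a gate on the second board. In that case it uses at most three.

**Answers to other turns.** Suppose Maker picks a set $A$ that does not open a station. Call a station *touched* if it was live before this turn and has an own vertex in $A$.

On the first board, Breaker picks a vertex of $C(X)\setminus A$ for every touched $X$. This restores (I) with at most $p<q$ picks.

On the second board, he follows three steps. Each pick is charged to a different vertex of $A$.

- **(N1)** Suppose some touched $X$ satisfies $Z(X)\subseteq A$. There is at most one such station, since $2(p-1)>p$. Also $h(X)\notin A$, and $A$ has at most one vertex outside $Z(X)$. Breaker picks $h(X)$.
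  - If $X$ is a gate, he also picks $u$ when $u\notin A$, and both $a$ and $b$ when $u\in A$.
  - If $X$ is a relay with a live check edge, he also picks one of $a^-,b^-$ that is not in $A$.

  This kills $X$. He charges the picks to vertices of $Z(X)$, and to $u$ if a third pick is needed. This is possible because $|Z(X)|\ge2$.
- **(N2)** Consider each other touched station $X$. If $m(X)\notin A$, he picks $m(X)$ and charges it to an own vertex of $X$ in $A$. If $m(X)\in A$, he picks a vertex of $Z(X)\setminus A$ and charges it to $m(X)$. Either pick kills $X$.
- **(N3)** Suppose $A$ contains a vertex $a$ or $b$ of a gate $G$, and the check edge of the next relay $R$ is still live. Then $Z(R)\not\subseteq A$, since otherwise (N1) would have killed $R$. Breaker picks a vertex of $Z(R)\setminus A$ and charges it to that vertex $a$ or $b$. This vertex has not been charged before: a charge in (N2) would mean that he picked $m(G)$, which kills the check edge.

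These steps restore (I) with at most $|A|\le q$ picks.

**Spare picks.** Call a turn *slack* if the answer above uses fewer than $q$ picks. After a slack turn, if $T$ is still live, Breaker also picks a vertex of $Z(T)$. Such a vertex is free by (I), and picking it kills $T$.

Thus Maker can beat this strategy only by a fatal opening, and no slack turn can precede that opening.

**Lemma 4.3.** *In a play that reaches a fatal opening, the following hold.*

1. *If, after some turn of Breaker, Maker owns $h(X)$ and Breaker does not own $m(X)$, then $X$ has been opened.*
2. *All stations of the line are opened, in order. Each gate has a live task edge when it is opened.*
3. *Maker picks no vertex $w_\ell$.*

*Proof.* On the first board, every turn is an opening, since all other turns are slack. This proves items 1 and 3. Rule (O2) is always slack on this board. Hence each opened station of the line other than $R_0$ had its predecessor opened earlier. A gate with no live task edge would need at most $q-1$ picks. This proves item 2.

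Now consider the second board.

*Item 1.* Suppose Maker obtains $h(X)$ in a turn $A$ that is not an opening. Rule (N1) does not apply to $X$. If $X$ was dead, or if $m(X)\in A$, then no pick is charged to $h(X)$, so the turn is slack. Otherwise Breaker picks $m(X)$ in (N2). This proves item 1.

*Item 2.* At the fatal opening, Maker owns $h(R_t)$ and Breaker does not own $m(R_t)$. By item 1, $R_t$ was opened earlier.

Suppose that $R_j$ was opened, with $j\ge1$. That turn was not slack, so Maker owned $h(G_j)$ and the check edge of $R_j$ was live. In particular, Breaker owned none of the vertices $m(G_j),a,b$ of $G_j$. By item 1, $G_j$ had been opened.

The answer to $G_j$ cannot have been (O2), after which Breaker owns $b$. So it was (O3), and Maker owned $h(R_{j-1})$. Breaker did not own $m(R_{j-1})$ at that time, since he would then have picked $a$. By item 1, $R_{j-1}$ had been opened before $G_j$.

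Moreover, $G_j$ had a live task edge, since (O3) would otherwise have used at most $q-1$ picks. Item 2 follows by downward induction on $j$.

*Item 3.* Maker could obtain $w_\ell$ only in a turn that is not an opening. If $w_\ell$ is an own vertex of a live gate, Breaker kills that gate before it is opened, contradicting item 2. Otherwise no pick is charged to $w_\ell$, and the turn is slack. ∎

## 5 Proofs of the main results

### 5.1 Proof of Theorem 3.3

Suppose $p>q$, and compute $\mathcal K$ by Lemma 4.2. We claim that Maker wins on $H$ if and only if she wins the game with winning sets $\mathcal K$. If $\varnothing\in\mathcal K$, she is considered to have won the latter game at once.

If Breaker wins on $\mathcal K$, he wins on $H$, since every edge contains a member of $\mathcal K$.

Suppose Maker wins on $\mathcal K$. She obtains some $D\in\mathcal K$ within $k|\mathcal K|$ rounds, during which Breaker picks at most $qk|\mathcal K|$ vertices. If $D$ is an edge, she has won. Otherwise, at least $M$ of the edges given by Lemma 4.2 are still live. Their remainders are pairwise disjoint, so she wins within $M$ further rounds by Lemma 4.1.

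The game on $\mathcal K$ has bounded size and can be solved exhaustively. This proves the assertions for $p>q$.

Now let $k\le p+1$, and suppose Maker cannot force a win within two rounds. Then all edges have size $p+1$. Moreover, for each set $A$ of at most $p$ vertices, there is a set $B(A)$ of at most $q$ vertices, disjoint from $A$, that meets every edge meeting $A$.

Breaker answers each turn $A$ by picking the free vertices of $B(A)$. By induction, no live edge contains a vertex of Maker after his turn. Indeed, any edge through a vertex of $B(A)$ that she picked earlier is already dead. Hence he wins. ∎

### 5.2 Proof of Theorem 3.4

We show that Maker wins on $H_\Phi$ if and only if $\Phi$ is true.

**Suppose $\Phi$ is true.** Maker opens the stations of the line in order. Immediately before the gate testing $h(Y_{x_i})$, she also opens one side station $Y_\ell$ with $\ell\in\{x_i,\neg x_i\}$, and declares $\ell$ true.

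If $x_i$ is existential, she chooses $\ell$ by a winning strategy for $\Phi$. If it is universal, she chooses the literal whose vertex $w_\ell$ Breaker left free at $\mathrm{Choice}(x_i)$.

We check inductively that every opening before $T$ forces all $q$ of Breaker's picks, and that they do not disturb her later openings.

- At $R_0$, he must pick the $q$ vertices $y$.
- At $Y_\ell$, he must pick $q-1$ vertices $y$ and one vertex of the last remainder $\{y,w_\ell\}$. The vertex $w_\ell$ is free at this point by her choice of $\ell$.
- At a gate, the vertices $y$ are forced, and one further pick is forced by the task.
  - At a choice, he picks exactly one of $w_x,w_{\neg x}$.
  - At a test of a head or mate $v$ from the variable part of the list, he picks $z$ or $v$. The task edge is live, since this is the first occasion on which he can pick $v$.
  - At a clause test, Maker owns the head of a true literal of the clause. So there is a remainder $\{z\}$, and he picks $z$.
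- At a gate of the second board, the picks just listed leave him one pick for the two remainders $\{u,a\}$ and $\{u,b\}$. He must pick $u$.
- At a relay, $a^-$ and $b^-$ are therefore free. He must pick the $q-1$ vertices $y$ and one of $a^-,b^-$.

Breaker never picks a core vertex of a station on the line. He also cannot pick one from the chosen side station, which is opened before its tests. Maker thus reaches $T$ and creates $q+1$ threats with distinct singleton remainders. She wins.

**Suppose $\Phi$ is false.** Breaker follows Section 4.2, with $\sigma$ a winning strategy for the universal player. Assume for a contradiction that a fatal opening occurs. We use Lemma 4.3 throughout.

Each head $h(Y_\ell)$ is owned by one of the players after its test, because Breaker picks it if it is free. The gates are opened in order, so the values used at each choice gate are final. The final assignment is therefore consistent with $\sigma$, and it falsifies some clause $K$.

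Consider a literal $\ell$ for which Maker owns $h(Y_\ell)$. She already owned this head when it was tested. The next gate tests $m(Y_\ell)$ and has a live task edge, so Breaker did not own this mate at that time. Hence $Y_\ell$ was opened.

That opening was not slack, so Breaker did not own $w_\ell$. Maker did not own it either. Thus $w_\ell$ was free, and Breaker picked it by (O1). This has two consequences.

- If $x$ is existential, Maker cannot own both $h(Y_x)$ and $h(Y_{\neg x})$, since $w_x=w_{\neg x}$.
- If $\ell$ is a literal of a universal variable $x$, then $Y_\ell$ was opened after $\mathrm{Choice}(x)$. Otherwise, the task edge of that gate would have been dead. Since $w_\ell$ remained free after the choice, $\ell$ is true.

It follows that Maker owns the head of no false literal. Breaker therefore owns all these heads before the clause tests begin. The gate for $K$ has no live task edge when it is opened, contradicting Lemma 4.3. Hence Breaker wins. ∎

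### 5.3 Proof of Theorem 3.5

We reduce from the unbiased game on a hypergraph $G$. We may assume that all its edges have size at least 2.

**Construction.** The new hypergraph $H$ has vertices of two kinds, *nodes* and *private vertices*. An *arc* $c\to d$ between nodes is an edge $\{c,d,y\}$. A *pendant* at $d$ is an edge $\{d,y\}$. In each case, $y$ is a private vertex belonging to no other edge, and we say that the edge is *attached* to $d$.

Every vertex of $G$ is an *original node* and has $q-1$ pendants. For every edge $e=\{v_1,\dots,v_r\}$ of $G$, add two copies of the following gadget, sharing only original nodes.

- Put $g_1=v_1$.
- For $2\le i\le r$, create a node $g_i$ and a set $U_i$ of nodes. Take $|U_i|=2$ for $i<r$, and $|U_r|=3$.
- For every $u\in U_i$, add the arcs $g_{i-1}\to u$, $v_i\to u$ and $u\to g_i$.
- Give every new node $q-2$ pendants.

There are $q+1$ edges attached to $g_r$, and $q$ attached to every other new node. No two nodes are joined by two arcs, so $H$ is linear and has rank 3.

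**Suppose Maker wins on $G$.** She follows her strategy on the original nodes. Each of her picks forces Breaker to kill $q-1$ pendants. She translates his remaining pick into the simulated game on $G$ as follows.

- An original node $v$, or the private vertex of a pendant at $v$, counts as a pick of $v$.
- Any other vertex lies in a gadget for some edge $e$. It counts as a pick of a vertex of $e$ that is free in the simulation.

If the required pick is unavailable, she treats his turn as a pass. Every node that is free in the simulation is then free in $H$, with all its pendants live.

Eventually she owns an edge $e$ of $G$. Until her last pick in $e$, Breaker has not played in either gadget for $e$, because this would have blocked $e$ in the simulation. He can now spoil only one of them.

In the other gadget, she picks the nodes of $U_2$, then $g_2$, then those of $U_3$, and so on. Each node before $g_r$ forces the $q$ private vertices of its attached edges. The node $g_r$ creates $q+1$ threats, and she wins.

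**Suppose Breaker wins on $G$.** He assigns every live edge to one of its nodes, initially the node to which it is attached. The *load* of a node is the number of live edges assigned to it. A gadget is *armed* if its last node $g_r$ is free and has load $q+1$. He maintains the following conditions.

- **(A)** Every live edge has a free private vertex and is assigned to a free node. An original node is assigned only its pendants. All loads are at most $q$, except at the last nodes of armed gadgets.
- **(B)** In an armed gadget, the assignment is the initial one. If Maker owns a node of $U_i$, then neither $g_{i-1}$ nor $v_i$ is free. If she owns two nodes of $U_i$, or owns $g_i$ with $i\geq2$, then she owns both $g_{i-1}$ and $v_i$.

Condition (A) excludes threats. Both conditions survive if Breaker receives extra nodes.

If Maker picks an original node, he kills its pendants and uses his last pick to follow his strategy on $G$. Consequently, she never owns an edge of $G$. If she picks the private vertex of a live edge, he picks the node to which it is assigned. If she picks a new node in an unarmed gadget, he picks the private vertices of the edges assigned to it.

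It remains to consider a new node picked in an armed gadget.

1. *Its load is less than $q$.* He picks the private vertices of its assigned edges, together with $g_r$. The gadget is no longer armed.

2. *It is a node $u\in U_i$ of load $q$.* He kills its $q-2$ pendants. For each $c\in\{g_{i-1},v_i\}$, he picks $c$ if it is free, and otherwise picks the private vertex of $c\to u$. Afterwards neither of these two nodes is free. Also, neither belonged to Breaker before this turn, since $u$ had load $q$. So if Maker already owned a node of $U_i$, she owns both of them. Thus (B) is preserved.

3. *It is $g_i$, has load at least $q$, and Maker owns $g_{i-1}$ and $v_i$.* By (B), she owns $v_1,\dots,v_i$. Hence $i<r$, and Breaker picks the $q$ private vertices of the edges assigned to $g_i$.

4. *It is $g_i$, has load at least $q$, and Maker does not own some $c\in\{g_{i-1},v_i\}$.* By (B), she owns at most one node of $U_i$. If she owns one, then $c$ belongs to Breaker.

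   Breaker kills the $q-2$ pendants at $g_i$. If she owns a node $u\in U_i$, he picks the private vertex of $u\to g_i$. Otherwise he picks $c$. If $i<r$, he also picks $g_r$. This uses at most $q$ picks, and he now owns $c$.

   Every remaining live arc $u\to g_i$ has $u$ free. Since $c\to u$ is dead, $u$ has load at most $q-1$. He reassigns the arc $u\to g_i$ to $u$. The gadget is no longer armed, and (A) holds.

Breaker maintains both conditions, so he wins. ∎

### 5.4 Proof of Theorem 3.6

#### Rank 5

Take the hypergraph $H$ from Section 5.3 with $q=2$. Replace each node by two *twins* in every edge containing it, and leave the private vertices unchanged. The resulting hypergraph $H'$ has rank 5.

A winning strategy for Maker in the $(1:2)$ game on $H$ transfers to the $(2:2)$ game on $H'$. She picks both twins whenever the strategy calls for a node, and she regards Breaker's pick of a twin as a pick of that node.

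Suppose instead that Breaker wins on $G$. If Maker picks both twins of a free node, he answers as in Section 5.3, using one twin for each node he needs. Otherwise, he answers her picks separately.

- For a twin of a free node, he picks the other twin.
- For the private vertex of a live edge, he picks an available twin of the node to which the edge is assigned.

In the simulated game, these answers only give him extra nodes, so (A) and (B) persist. Every live edge retains two free twins and a free private vertex. There is no threat, and he wins. Thus $\mathrm{MB}(2,2,5)$ is PSPACE-complete.

#### Rank 4

Let $\psi$ be a formula as in Theorem 2.3(4), with $n$ variables. We construct a hypergraph on which Maker wins exactly when $\psi$ is unsatisfiable.

- For each variable $x$, create vertices $s_x,a_x,b_x,a_{\neg x},b_{\neg x}$ and the edge $\{s_x,a_x,a_{\neg x}\}$.
- For each occurrence of a literal $\ell\in\{x,\neg x\}$, create a vertex $o$ and the edge $\{s_x,a_\ell,b_\ell,o\}$.
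- For each clause with occurrence vertices $o_1,o_2,o_3$, create vertices $d,c_1,c_2,c_3$ and the edges
$$f_1=\{o_1,d,c_2,c_3\},\qquad f_2=\{o_2,d,c_1,c_3\},\qquad f_3=\{o_3,d,c_1,c_2\}.$$
  For a clause with two literals, omit $o_3$ from $f_3$.
- Add $n+4$ disjoint edges of size 3 on new vertices, called *tempo edges*.

**Suppose $\psi$ is unsatisfiable.** In each round, Maker uses one pick on a new tempo edge. This forces one of Breaker's picks.

With her other pick, she first takes the vertices $s_x$ in turn. Each forces Breaker to pick one of $a_x,a_{\neg x}$. Declare $\ell$ true if he picks $a_\ell$. Some clause has only false literals.

She next takes the occurrence vertices of that clause. Each creates a threat with remainder $\{a_\ell,b_\ell\}$, and these pairs are disjoint. Finally, she takes its vertex $d$. The three edges $f_i$ now require two of Breaker's picks, while the tempo edge requires a third. She wins.

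**Suppose $\psi$ is satisfiable.** Fix a satisfying assignment, and select one true occurrence in each clause. Form the following disjoint *blocks*.

- A variable block consists of the five vertices of that variable and the occurrence vertices of its false literal.
- A clause block consists of $d,c_1,c_2,c_3$ and the selected occurrence vertex.
- Each tempo edge is a block.

Associate every edge with the block of its variable, clause or tempo edge. It has at least three vertices in that block. Breaker ensures that every live edge keeps at least three free vertices in its block. He answers $j$ picks in a block with at most $j$ picks, and ignores picks outside all blocks.

In a tempo edge, he picks a free vertex.

Consider the first turn in which Maker plays in the block of $x$, and let $\ell$ be its true literal.

- If she does not pick $s_x$, he picks it and kills all edges of the block.
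- If she picks $s_x$ and another vertex of the block, he picks one vertex from $\{a_x,b_x\}$ and one from $\{a_{\neg x},b_{\neg x}\}$, including at least one of $a_x,a_{\neg x}$. This also kills all its edges.
- If she picks only $s_x$ in the block, he picks $a_\ell$. At most two edges survive, each with remainder $\{a_{\neg\ell},b_{\neg\ell},o\}$. When she next plays in the block, he picks $a_{\neg\ell}$ or $b_{\neg\ell}$ if possible. If she has just taken both, he picks the at most two occurrence vertices instead.

Finally, consider her first turn in a clause block whose selected occurrence is $o_i$.

- If she does not pick $d$, he picks it.
- If she picks $d$ and another vertex of the block, he picks two of $c_1,c_2,c_3$. This kills all three edges.
- If she picks only $d$ in the block, he picks $c_i$. Only $f_i$ can survive, and it has three free vertices in the block. He kills it when she next plays there.

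No threat remains after any of his turns, so he wins. ∎

### 5.5 Proof of Theorem 3.2

The tractable cases follow from Theorem 3.3 and Theorem 2.3(1). For $k\le p+1$, the first two rounds can be searched exhaustively in polynomial time.

Every remaining triple has $p\le q$ and $k\ge p+2$. Hardness at one rank implies hardness at all larger ranks. We apply:

- Theorem 2.3(2) when $p=q=1$;
- Theorem 3.5 when $p=1<q$;
- Theorem 3.6 when $p=q=2$;
- Theorem 3.4 in all other cases.

Proposition 2.2 gives the statements for uniform hypergraphs. ∎

## 6 Conclusion

Assuming $\mathsf P\ne\mathsf{NP}$, we have determined every combination of bias and rank for which Maker-Breaker games are solvable in polynomial time. The tractable games fall into two families in which Maker wins within a bounded number of rounds or not at all, together with the single game solved in [GGS22]. One consequence concerns the *threshold bias*, the least $q$ for which Breaker wins the $(1:q)$ game: computing it is PSPACE-hard even on the linear hypergraphs of rank 3 studied by Kutz.

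We have not determined the exact complexity class of one triple. The problem $\mathrm{MB}(2,2,4)$ is coNP-hard and lies in PSPACE, but we do not know whether it is PSPACE-complete. Our second board does not apply to it, because rule (N1) needs $|Z(X)|\ge2$.

The bound supplied by Lemma 4.2 is computable but very large. It would be interesting to determine how many rounds Maker may actually need at rank $k$ when $p>q$, and how fast the rank must grow for these games to become hard.
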